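\documentclass[12pt]{article}
\usepackage{times, amsmath, amsfonts, amssymb, amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Q}{{\mathbf Q}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\En}{{\mathcal E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][] {\noindent {\bf Proof#1.} }{\hspace*{\fill}$\square$\medskip\par}

\title{A Sharp Dimension Threshold for Semi-Flows of Monotone Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

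\begin{document}
\maketitle

\begin{abstract}
\noindent We consider stochastic differential equations in $\R^d$ whose continuous coefficients satisfy the one-sided Lipschitz condition that controls $p$-th moments, $p\ge2$. We show that such an equation generates a continuous semi-flow if $p\ge d$. For every $p<d$ we construct an equation, driven by two Brownian motions, whose solution has no modification that is continuous in the initial point. Hence the usual monotonicity condition ($p=2$) guarantees a semi-flow precisely in dimensions one and two. The existence proof rests on a stochastic Gronwall estimate for the $p$-energy of a flow which is uniform in the initial time.
\end{abstract}

This note determines how strong a one-sided Lipschitz condition has to be in order to guarantee that a stochastic differential equation generates a continuous semi-flow. We first estimate the $p$-energy of a smooth stochastic flow. The estimate is modelled on the stochastic Gronwall lemma of Scheutzow \cite{S13}: by asking only for moments of order less than one, we obtain a bound in which the size of the martingale part plays no role. The new feature is that the bound covers all initial times at once. We then use it to construct a semi-flow when $p\ge d$, and we finish with a counterexample for every $p<d$.

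We consider the equation
\begin{equation}\label{sde}
\dd X(t)=b(X(t))\,\dd t+\sum_k\sigma_k(X(t))\,\dd W^k(t)
\end{equation}
in $\R^d$, with finitely or countably many independent Brownian motions $W^k$ on a filtered probability space satisfying the usual conditions. Let $\sigma$ be the matrix with columns $\sigma_k$ and let $\|\cdot\|$ be the Hilbert--Schmidt norm. We always assume that $b$ is continuous and that $\sigma$ is continuous with respect to $\|\cdot\|$. For $p\ge2$ and a unit vector $e$, define the norm $\|A\|_e^2:=\|A\|^2+(p-2)|A^\top e|^2$. Our condition is that for some $K\ge0$ and all $x\ne y$
\begin{equation}\label{mono}
2\langle b(x)-b(y),x-y\rangle+\|\sigma(x)-\sigma(y)\|_e^2\le K|x-y|^2,\qquad e=\frac{x-y}{|x-y|}.
\end{equation}
For $p=2$ this is the classical monotonicity condition, see \cite[Chapter 3]{PR07}. For smooth coefficients, Jensen's inequality along segments shows that \eqref{mono} is equivalent to
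\begin{equation}\label{infi}
2\langle e,\partial_eb\rangle+\|\partial_e\sigma\|_e^2\le K\qquad\text{for all unit vectors }e.
\end{equation}

If the coefficients are smooth and compactly supported and there are finitely many $W^k$, then \eqref{sde} generates a flow of diffeomorphisms $\phi_{s,t}$, with $\phi$ and $\nabla\phi$ jointly continuous in $(s,t,x)$ \cite[Chapter 4]{K90}. Here is the energy estimate.

\begin{proposition}\label{energy}
Let $b,\sigma$ be smooth with compact support in an open ball $D$, let the number of Brownian motions be finite, and assume \eqref{mono} for some $p\ge2$. Put
$$
\En(t):=\sup_{0\le s\le t}\int_D\|\nabla\phi_{s,t}(x)\|^p\,\dd x .
$$
There is a constant $C$, depending only on $d$, $p$ and $KT$, such that for all $q\in(0,1)$
$$
\E\sup_{0\le t\le T}\En^q(t)\le\frac{(C|D|)^q}{1-q}.
$$
\end{proposition}

\begin{remark}
We will use the lemma of \cite{S13}, which is based on an inequality of Burkholder \cite{B75}, in the following form. Let $Z$ be nonnegative, continuous and adapted, let $M$ be a continuous local martingale with $M(0)=0$, and let $K,H\ge0$ be constants. If $Z(t)\le K\int_0^tZ(s)\,\dd s+M(t)+H$ for all $t\le T$, then
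\begin{equation}\label{gron}
\E\sup_{t\le T}Z^q(t)\le C_q\,e^{qKT}H^q,\qquad 0<q<1.
\end{equation}
Without the supremum over $s$, the proposition would follow, up to the value of the constant, by applying \eqref{gron} to $\sum_i\int_D|\partial_i\phi_{0,t}|^p\,\dd x$. To include that supremum we restart the derivative of the flow along each trajectory whenever it has been distorted by a fixed amount. The restarts create jumps, so we argue with stopping times, as in Lenglart \cite{L77}.
\end{remark}

\begin{remark}
The constant involves no bound on the derivatives of the coefficients. The reason is that \eqref{infi} bounds the local rate of distortion by a constant minus $2\operatorname{div}b$, and $\operatorname{div}b$ has integral zero. The same observation is familiar from the theory of monotone maps, see \cite{AA99}.
\end{remark}

\begin{proof}[ of Proposition \ref{energy}]
Let $S:=\nabla b+\nabla b^\top$. By \eqref{infi}, the matrix $KI-S$ is nonnegative definite, and its trace $dK-2\operatorname{div}b$ is at least $\sum_i\|\partial_i\sigma\|^2=\sum_k\|\nabla\sigma_k\|^2$. Hence $\kappa:=(d+1)K-2\operatorname{div}b$ satisfies
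\begin{equation}\label{kappa}
\|S\|+\sum_k\|\nabla\sigma_k\|^2\le C\kappa,\qquad\int_D\kappa(y)\,\dd y=(d+1)K|D|.
\end{equation}

For $x\in D$ write $X(t):=\phi_{0,t}(x)$, $A(t):=\nabla\phi_{0,t}(x)$, $J(t):=\det A(t)>0$ and $A(s,t):=A(t)A(s)^{-1}$. Then
$$
\dd A=\nabla b(X)A\,\dd t+\sum_k\nabla\sigma_k(X)A\,\dd W^k .
$$
Define stopping times, jointly measurable in $(x,\omega)$, by $\tau_0:=0$ and
$$
\tau_{j+1}:=\inf\{t\ge\tau_j:\|G_j(t)-I\|=1/2\},\qquad G_j(t):=A(\tau_j,t)^\top A(\tau_j,t).
$$
They tend to infinity because $A$ and $A^{-1}$ are continuous. For $s\in[\tau_j,\tau_{j+1}]$ the singular values of $A(\tau_j,s)$ lie in $[1/2,2]$. In particular,
\begin{equation}\label{jac}
2^{-d}\le J(s)/J(\tau_j)\le2^d,\qquad s\in[\tau_j,\tau_{j+1}].
\end{equation}

Each $\phi_{0,s}$ maps $D$ onto $D$, and $\nabla\phi_{s,t}(X(s))=A(s,t)$. Changing variables, and using $A(s,t)=A(\tau_j,t)A(\tau_j,s)^{-1}$ together with \eqref{jac}, we get
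\begin{align*}
\En(t)&=\sup_{s\le t}\int_D\|A(s,t)\|^pJ(s)\,\dd x\\
&\le C\int_D\sum_{j\ge0}\1_{\tau_j\le t}\,J(\tau_j)\sum_{i=1}^d|A(\tau_j,t)e_i|^p\,\dd x,
\end{align*}
where $e_1,\dots,e_d$ is the standard basis. By It\^o's formula and \eqref{infi}, the process $e^{-pK(t-\tau_j)/2}|A(\tau_j,t)e_i|^p$, $t\ge\tau_j$, is a nonnegative local supermartingale starting at 1. So for every stopping time $\rho\le T$,
\begin{equation}\label{stop}
\E\,\En(\rho)\le C\int_D\sum_{j\ge0}\E\big(\1_{\tau_j\le T}J(\tau_j)\big)\,\dd x .
\end{equation}

It remains to count the restarts. With $\Gamma:=A(\tau_j,t)$ and all coefficients evaluated at $X(t)$,
$$
\dd G_j=\Gamma^\top\Big(S+\sum_k\nabla\sigma_k^\top\nabla\sigma_k\Big)\Gamma\,\dd t+\sum_k\Gamma^\top(\nabla\sigma_k+\nabla\sigma_k^\top)\Gamma\,\dd W^k .
$$
By \eqref{kappa}, the drift of $\|G_j-I\|^2$ on $[\tau_j,\tau_{j+1}]$ is at most $C\kappa(X(t))$. Therefore, on $\{\tau_j\le T\}$,
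$$
\tfrac14\P\{\tau_{j+1}\le T\,|\,\F_{\tau_j}\}\le C\,\E\Big(\int_{\tau_j}^{\tau_{j+1}\wedge T}\kappa(X(t))\,\dd t\,\Big|\,\F_{\tau_j}\Big).
$$
Multiply by $J(\tau_j)$, apply \eqref{jac} on both sides and sum over $j$. This gives
$$
\sum_{j\ge0}\E\big(\1_{\tau_j\le T}J(\tau_j)\big)\le1+C\,\E\int_0^TJ(t)\kappa(X(t))\,\dd t .
$$
Since $\int_DJ(t)\kappa(X(t))\,\dd x=\int_D\kappa(y)\,\dd y$, it follows from \eqref{kappa} and \eqref{stop} that $\E\,\En(\rho)\le C|D|$. The process $\En$ is continuous and adapted. Taking for $\rho$ the minimum of $T$ and the first time at which $\En\ge\lambda$, we obtain $\P\{\sup_{t\le T}\En(t)\ge\lambda\}\le C|D|/\lambda$. Integration over $\lambda$ completes the proof.
\end{proof}

We now turn to coefficients that are merely continuous. We say that \eqref{sde} {\em generates a continuous semi-flow} if there is a random field $\phi_{s,t}(x)$, $0\le s\le t$, $x\in\R^d$, with two properties. First, for each $(s,x)$ the process $\phi_{s,\cdot}(x)$ solves \eqref{sde} and starts from $x$ at time $s$. Second, outside a single null set, $\phi$ is jointly continuous, $\phi_{s,s}=\mathrm{id}$, and $\phi_{s,u}=\phi_{t,u}\circ\phi_{s,t}$ for all $s\le t\le u$.

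The closest earlier work is that of Scheutzow and Schulze \cite{SS17}. They use \eqref{mono} with the operator norm of $A$ in place of $|A^\top e|$, which is slightly more restrictive, and they obtain a continuous semi-flow for $p>d+4$ (their parameter is $\mu=p-2$). For a {\em fixed} initial time, continuity in $(t,x)$ follows from Kolmogorov's theorem when $p>d$; see \cite{SS17} and \cite{CHJ24} for results of this kind. To our knowledge it was open whether the classical condition $p=2$ suffices for a semi-flow, and no counterexample was known for any $p\ge2$. The next theorem replaces $p>d+4$ by $p\ge d$. In the case $p=d$ it is new even for a fixed initial time. The passage from spheres to balls at the end of its proof is an idea of X.-M.~Li \cite{L94}.

For $0<r\le1/2$ put $m(r):=r^{1-d/p}$ if $p>d$, and $m(r):=(\log(1/r))^{-1/d}$ if $p=d$.

\begin{theorem}\label{yes}
If \eqref{mono} holds for some $p\ge d\vee2$, then \eqref{sde} generates a continuous semi-flow. Moreover, for all $T,r>0$ there is an almost surely finite random variable $\Xi$ such that
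\begin{equation}\label{modulus}
|\phi_{s,t}(x)-\phi_{s,t}(y)|\le\Xi\,m(|x-y|)
\end{equation}
whenever $0\le s\le t\le T$, $|x|,|y|\le r$ and $0<|x-y|\le1/2$.
\end{theorem}

\begin{proof}
{\em Step 1: approximation.} Let $\chi$ be smooth and compactly supported with values in $[0,1]$. Since $1-\chi$ is nonnegative and has bounded second derivatives, $|\nabla\chi|^2\le C(1-\chi)$. For smooth $\sigma$, convexity of the squared norm gives
\begin{equation}\label{cut}
\|\partial_e(\chi\sigma)\|_e^2\le\chi\|\partial_e\sigma\|_e^2+\frac{|\nabla\chi|^2}{1-\chi}\|\sigma\|_e^2,
\end{equation}
where the last term is read as 0 if $\chi=1$. So if smooth $b,\sigma$ satisfy \eqref{infi} on the support of $\chi$, then $\chi b,\chi\sigma$ satisfy \eqref{infi} everywhere. The new constant depends only on $K$, $p$, $\chi$ and the supremum of $|b|+\|\sigma\|$ on that support.

Condition \eqref{mono} is preserved under convolution with a probability density, again by convexity, and under deletion of columns of $\sigma$. Fix $R\in\N$ and choose $\chi$ equal to 1 on $\{|x|\le R\}$. We mollify, keep the first $j$ columns, and multiply by $\chi$. This yields smooth coefficients $b^j,\sigma^j$ which are supported in a fixed ball $D$, converge uniformly to $\chi b,\chi\sigma$, and satisfy \eqref{mono} with a constant $K'$ independent of $j$. Let $\phi^j$ be the corresponding flows. They equal the identity outside $D$.

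{\em Step 2: equicontinuity.} Every diffeomorphism $f$ of $\R^d$ satisfies
\begin{equation}\label{morrey}
|f(x)-f(y)|^p\le C\,m(|x-y|)^p\int_{|z-x|<1}\|\nabla f(z)\|^p\,\dd z,\qquad0<|x-y|\le1/2.
\end{equation}
For $p>d$ this is Morrey's inequality. For $p=d$ it is also classical, see \cite{G62}, and the argument is short. Let $S_\varrho$ be the sphere of radius $\varrho\in(|x-y|,1)$ around $x$. Since $f$ is an open map, $|f(x)-f(y)|\le\operatorname{diam}f(S_\varrho)$. Morrey's inequality on the $(d-1)$-dimensional sphere gives $(\operatorname{diam}f(S_\varrho))^d\le C\varrho\int_{S_\varrho}\|\nabla f\|^d$. Now divide by $\varrho$ and integrate.

By \eqref{morrey} and Proposition \ref{energy}, each $\phi^j$ satisfies \eqref{modulus}, with no restriction on $|x|$ and $|y|$, with a constant $\Xi_j$ such that $\sup_j\E\,\Xi_j<\infty$.

Given $\lambda,\delta>0$, choose $\varepsilon\le\delta\wedge\frac14$ with $\lambda m(2\varepsilon)\le\delta$, and a finite $\varepsilon$-net of $D$. The coefficients are uniformly bounded. So a fourth moment estimate shows that, outside an event of probability at most $C_{\varepsilon,T}\,h$,
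$$
|\phi^j_{kh,u}(z)-z|\le\varepsilon
$$
for all $z$ in the net, all integers $0\le k\le T/h$ and all $u\in[kh,(k+2)h]$. Suppose that this holds and that $\Xi_j\le\lambda$. Let $x\in D$ and $s\le t\le(s+h)\wedge T$. Take $k=\lfloor s/h\rfloor$ and a point $z$ of the net with $|x-z|\le\varepsilon$. Then
$$
|\phi^j_{s,t}(x)-x|\le|\phi^j_{s,t}(x)-\phi^j_{s,t}(\phi^j_{kh,s}(z))|+|\phi^j_{kh,t}(z)-x|\le3\delta .
$$
Combining this with \eqref{modulus} and the identities $\phi^j_{s,t'}=\phi^j_{t,t'}\circ\phi^j_{s,t}$ and $\phi^j_{s,t}=\phi^j_{s',t}\circ\phi^j_{s,s'}$, we conclude that the modulus of continuity of $\phi^j$ in $(s,t,x)$, for $t\le T$, tends to zero in probability, uniformly in $j$.

{\em Step 3: passage to the limit.} Fix $s$ and $x\in D$, and put $Z(t):=|\phi^j_{s,t}(x)-\phi^k_{s,t}(x)|^2$. Both trajectories stay in $D$ and the coefficients are uniformly bounded. So the drift of $Z$ is at most $K'Z+C\sup(|b^j-b^k|+\|\sigma^j-\sigma^k\|)$. By \eqref{gron}, $\sup_{t\le T}Z(t)\to0$ in probability as $j,k\to\infty$. In view of Step 2, $(\phi^j)$ is a Cauchy sequence in probability for the supremum norm over $0\le s\le t\le T$ and $x\in\R^d$.

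A subsequence therefore converges almost surely, in this norm for every $T$. Its limit $\psi^R$ is a continuous semi-flow for the coefficients $\chi b,\chi\sigma$. It satisfies \eqref{modulus}, since $\liminf\Xi_j<\infty$ by Fatou's lemma. As a uniform limit of homeomorphisms it also satisfies, for all $s\le t$ and $r>0$,
\begin{equation}\label{max}
\sup_{|x|\le r}|\psi^R_{s,t}(x)|=\sup_{|x|=r}|\psi^R_{s,t}(x)| .
\end{equation}

{\em Step 4: removal of the cut-off.} By \eqref{mono} and \eqref{gron}, solutions of \eqref{sde} are pathwise unique up to the exit time of any ball. Hence, almost surely, for all $R<R'$ and all $(s,t,x)$,
\begin{equation}\label{cons}
\sup_{u\in[s,t]}|\psi^R_{s,u}(x)|<R\quad\Longrightarrow\quad\psi^{R'}_{s,t}(x)=\psi^R_{s,t}(x).
\end{equation}
Indeed, this holds for rational $(s,x)$ and extends by continuity. In particular, \eqref{sde} has a unique solution $X^{s,x}$ up to a possible explosion time.

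There is no explosion. Put $\rho_0:=s$, let $Y_j$ be the solution starting from 0 at time $\rho_j$, and let $\rho_{j+1}$ be the minimum of $\rho_j+1$ and the time at which $|Y_j|$ reaches 1. The increments $\rho_{j+1}-\rho_j$ are positive, independent and identically distributed, so $\rho_j\to\infty$. On $[\rho_j,\rho_{j+1}]$, up to explosion, $e^{-Kt}|X^{s,x}-Y_j|^2$ is a nonnegative local supermartingale. Its paths are therefore bounded, and so are those of $X^{s,x}$ on this interval.

Choose $q$ with $(d-1)\vee1<q<p$. It\^o's formula, \eqref{mono} and \eqref{gron}, applied to $|X^{s,x}-X^{s,y}|^p$ with exponent $q/p$, give
$$
\E\sup_{s\le t\le T}|X^{s,x}(t)-X^{s,y}(t)|^q\le C|x-y|^q .
$$
Since $q>d-1$, Kolmogorov's theorem shows that $X^{s,x}(t)$ is almost surely bounded for $t\le T$ and $x$ in a countable dense subset of any given sphere. When $R$ exceeds this bound, $\psi^R$ agrees with these solutions. By \eqref{max}, the following holds almost surely for all rational $s$ and all $r,T\in\N$: the trajectories $\psi^R_{s,t}(x)$, $|x|\le r$, $t\le T$, are bounded uniformly in all large $R$.

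This extends to all $s\in[0,T]$ simultaneously. By continuity of $\psi^{r+2}$ and \eqref{cons}, there is a random $n\in\N$ such that $|\psi^R_{s,t}(x)|\le r+1$ whenever $R\ge r+2$, $|x|\le r$ and $s\le t\le(s+1/n)\wedge T$. From the next multiple of $1/n$ onwards, we use the semi-flow property and the bound for these finitely many rational initial times.

By \eqref{cons}, the $\psi^R$ thus coincide on any given compact set for all large $R$. Their limit $\phi$ has all the asserted properties.
\end{proof}

Finally, we show that the condition $p\ge d$ cannot be weakened. The construction uses one coordinate as a clock, as in \cite{HHJ15}, and it uses rapidly oscillating coefficients to imitate independent noises, as in \cite{LS11}. The coefficients in those papers are smooth, whereas here the difficulty is to respect \eqref{mono}.

The idea is as follows. Condition \eqref{mono} allows a short segment to be stretched by a large factor $L$ with probability about $L^{-p}$. A cube contains about $L^d$ cubes of the next smaller scale, so for $p<d$ some segment succeeds at every scale. The example satisfies an inequality which is stronger than both \eqref{mono} and the condition of \cite{SS17}.

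\begin{theorem}\label{no}
Let $2\le p<d$. There are compactly supported coefficients $b,\sigma_1,\sigma_2$ on $\R^d$, smooth outside a hyperplane and H\"older continuous of every order less than one, such that
\begin{equation}\label{strong}
2\langle b(z)-b(z'),z-z'\rangle+(p-1)\|\sigma(z)-\sigma(z')\|^2\le K|z-z'|^2
\end{equation}
for some $K$ and all $z,z'$, and such that the solution $X(t,z)$ of \eqref{sde} with $X(0,z)=z$ has the following property: the random field $z\mapsto X(1,z)$ has no continuous modification.
\end{theorem}

\begin{proof}
Fix $\alpha\in(p,d)$ and put $c:=(\alpha-1)/2$. Write $z=(y,x)\in\R^{d-1}\times\R$, and call $y_1$ the {\em clock}. The integer $n_0$ will be chosen large. Constants $C$ do not depend on $n$, on $n_0$, or on the integer $N$ below.

{\em Step 1: the coefficients.} Put
$$
r_n:=e^{-n^2},\qquad w_n:=r_ne^{-\sqrt n},\qquad\ell_n:=w_n/n^2,\qquad T_n:=4(n+n^{2/3})/\alpha .
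$$
For $n\ge n_0$ choose smooth functions on $\R$ as follows.
\begin{itemize}
\item $\eta_n\ge0$ is supported in the middle third of $I_n:=[\frac1{n+1},\frac1n]$, with $\int\eta_n^2=T_n$, $\eta_n\le Cn^{3/2}$ and $|\eta_n'|\le Cn^{7/2}$.
\item $\beta_n$ is odd and $r_n$-periodic, with $\beta_n(x)=-cx$ for $|x|\le2w_n$, $|\beta_n|\le Cw_n$ and $-c\le\beta_n'\le Cw_n/r_n$.
\item $\zeta$ takes values in $[0,1]$, equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$.
\end{itemize}
Let $\Theta(z):=z_1^{d+1}+\sum_{j=2}^dz_1^{j-1}z_j$, and define
\begin{align*}
\beta(y,x)&:=\sum_{n\ge n_0}\eta_n(y_1)^2\beta_n(x),\\
g(y,x)&:=\sum_{n\ge n_0}\eta_n(y_1)\,\ell_n\sum_{a\in r_n\Z}\zeta\Big(\frac{x-a}{w_n}\Big)\exp\Big\{\ii\,\frac{x-a}{\ell_n}+\ii\,\frac{\Theta(y,a)}{w_n}\Big\}.
\end{align*}
Set $b:=e_1+\beta e_d$, $\sigma_1:=(\Re g)e_d$ and $\sigma_2:=(\Im g)e_d$.

On $[-3,3]^d$ the $n$-th terms are bounded by $Cr_n$ and have Lipschitz constants at most $Cn^3$. So the series converge in every H\"older norm of order less than one, and their sums are smooth outside $\{y_1=0\}$. At a point of this cube with $y_1\in I_n$, let $\iota$ be 1 if $\operatorname{dist}(x,r_n\Z)\le2w_n$ and 0 otherwise. Then
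$$
\partial_x\beta\le-c\,\eta_n^2\iota+C,\qquad|\partial_xg|^2\le\eta_n^2\iota+C,\qquad|\nabla_y\beta|+|\nabla_yg|\le C .
$$
Hence $2\partial_x\beta+(\alpha-1)|\partial_xg|^2\le C$. Since $p<\alpha$, Young's inequality gives
$$
2\langle e,\partial_eb\rangle+(p-1)\|\partial_e\sigma\|^2\le C
$$
for all unit vectors $e$. The same bound holds on the whole cube for all partial sums of the series, and these are smooth.

Now multiply $b$ and $\sigma$ by a smooth function $\chi$ with values in $[0,1]$ which equals 1 on $[-2,2]^d$ and is supported in $(-3,3)^d$. Apply \eqref{cut}, with the norm $\sqrt{p-1}\,\|\cdot\|$, to the partial sums and pass to the limit. This proves \eqref{strong}. In particular, \eqref{sde} has unique solutions \cite[Theorem 3.1.1]{PR07}. All trajectories considered below stay in $[-2,2]^d$ up to time 1, so $\chi$ plays no further role.

The first $d-1$ coordinates of $X(t,(y,x))$ equal $y+te_1$. We call the period during which the clock is in $I_n$ {\em stage $n$}. The stages are run in order of decreasing $n$. During stage $n$ the last coordinate solves a scalar equation with Lipschitz coefficients, so the order of trajectories with the same $y$ is preserved. Both coefficients of this equation vanish on $r_n(\Z+\frac12)$, so stage $n$ moves the last coordinate by at most $r_n$.

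{\em Step 2: a tree of starting points.} Fix $N\ge n_0$. The root, of level $n_0-1$, is a point of $r_{n_0-1}\Z^d$ nearest to $-\frac12e_1$. For $n<N$, the children of a node $v$ of level $n$ are the points of $r_{n+1}\Z^d$ within distance $w_n/4$ of $v$ in the maximum norm. There are at least $(w_n/4r_{n+1})^d$ of them, and all descendants of $v$ lie within distance $w_n/2$ of $v$. The nodes of level $N$ are the leaves.

Call a node $v$ of level $n$ {\em occupied} if some leaf $z$, equal to or descending from $v$, has the following property. When their clock shows $\frac1{n+1}$, the last coordinates of $X(\cdot,z-r_Ne_d)$ and $X(\cdot,z+r_Ne_d)$ enclose an interval of length $r_{n+2}$ which is contained in $[v_d-w_n/2,v_d+w_n/2]$. Every leaf is occupied, because the stages $n>N$ move the last coordinate by at most $\sum_{n>N}r_n\le r_N/4$.

Let $v$ be a node of level $n-1$, where $n_0\le n\le N$, and put $s:=\frac1{n+1}-v_1$ and $s':=\frac1n-v_1$. At times $s$ and $s'$, the clock of any leaf below $v$ is within $w_{n-1}$ of the left and the right endpoint of $I_n$, respectively. There $\beta$ and $g$ vanish. So it is known at time $s$ which children of $v$ are occupied, and for all these leaves stage $n$ takes effect within $[s,s']$. In Steps 3 and 4 we prove the following.

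\medskip\noindent{\em Claim. On the event that a fraction of at least $n^{-2}$ of the children of $v$ is occupied, $\P\{v\text{ is occupied}\,|\,\F_s\}\ge1-n^{-2}$.}\medskip

The claim implies the theorem. Let $f_n$ be the largest probability with which a node of level $n$ is not occupied. Then $f_N=0$, and Markov's inequality, applied to the fraction of unoccupied children, gives
$$
f_{n-1}\le\frac{f_n}{1-n^{-2}}+n^{-2}.
$$
Hence $f_{n_0-1}\le2\sum_{n\ge n_0}n^{-2}\le1/2$. After stage $n_0$ the last coordinate no longer moves. So for every $N$, with probability at least $1/2$,
$$
\max_{z\text{ leaf}}|X(1,z+r_Ne_d)-X(1,z-r_Ne_d)|\ge r_{n_0+1}.
$$
If there were a continuous modification, the left side would tend to zero almost surely as $N\to\infty$.

{\em Step 3: one child.} From now on we condition on $\F_s$ and work on the time interval $[s,s']$. Number the occupied children $j=1,\dots,M$, so that $M\ge\exp\{2dn-C\sqrt n\}$. For each of them select, measurably, a leaf and an interval as in the definition. Let $y^j$ consist of the first $d-1$ coordinates of the leaf, and let $a^j$ be the last coordinate of the child. Put
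$$
\gamma_j(t):=\eta_n(y^j_1+t),\qquad\theta_j(t):=\Theta(y^j+te_1,a^j)/w_n,\qquad\Lambda_j(t):=\int_s^t\gamma_j^2(u)\,\dd u .
$$
Then $\Lambda_j(s')=T_n$. We drop the index $j$ for the rest of this step and write $W:=W^1+\ii W^2$. As long as $|x-a|\le w_n$, the rescaled last coordinate $\xi=(x-a)/\ell_n$ solves
\begin{equation}\label{xi}
\dd\xi=-c\,\xi\,\dd\Lambda+\gamma\Re\big(e^{\ii(\xi+\theta)}\,\dd\overline W\big).
\end{equation}
Let $\xi^-<\xi^+$ be the solutions of \eqref{xi} which start at time $s$ from the rescaled endpoints of the selected interval. Then $|\xi^\pm(s)|\le n^2/2$. These solutions describe true trajectories as long as $|\xi^\pm|<n^2$. With $h:=(\xi^+-\xi^-)/2$ and $\mu:=(\xi^++\xi^-)/2$ we have
$$
\dd h=-c\,h\,\dd\Lambda+\sin h\,\dd B,\qquad B(t):=\int_s^t\gamma\Re\big(\ii e^{\ii(\mu+\theta)}\,\dd\overline W\big),\qquad\langle B\rangle=\Lambda .
$$
Define $Z:=\exp\{\alpha B(s')-\alpha^2T_n/2\}$ and
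$$
U:=\big\{|B-\alpha\Lambda|\le n^{2/3}\text{ and }|\xi^\pm|<n^2\text{ on }[s,s']\big\}.
$$

We first check that $v$ is occupied on $U$. While $h<\pi$, It\^o's formula gives
$$
\dd\log\tan\frac h2=\dd B-\Big(\frac{c\,h}{\sin h}+\frac{\cos h}2\Big)\dd\Lambda .
$$
For $h\le1/n$ the bracket differs from $\alpha/2$ by at most $Cn^{-2}$, and $\log\tan(h/2)$ differs from $\log(h/2)$ by at most $Cn^{-2}$. So on $U$, until $h$ reaches $1/n$,
$$
\Big|\log\frac{h(t)}{h(s)}-\frac\alpha2\Lambda(t)\Big|\le n^{2/3}+1 .
$$
We have $h(s)=r_{n+2}/2\ell_n\le\exp\{-4n+C\sqrt n\}$ and $\alpha T_n/2=2n+2n^{2/3}$. Hence $h$ never reaches $1/n$, and
$$
h(s')/h(s)\ge\exp\{2n+n^{2/3}-1\}\ge e^{2n+3}=r_{n+1}/r_{n+2}.
$$
At time $s'$ the selected interval thus has length at least $r_{n+1}$. It lies within distance $w_n+w_{n-1}/4\le w_{n-1}/2$ of $v_d$. Since order is preserved, it is still enclosed by the two trajectories that belong to the leaf. So $v$ is occupied.

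Under the measure $\Q$ with density $Z$, the process $B-\alpha\Lambda$ is a martingale with quadratic variation at most $T_n\le Cn$. The stochastic integral $V$ in \eqref{xi} is the sum of such a martingale and a process of total variation at most $\alpha T_n$. Variation of constants and integration by parts give $|\xi|\le|\xi(s)|+2\sup|V|$. The exponential martingale inequality therefore yields
\begin{equation}\label{first}
\E(Z\1_U)=\Q(U)\ge1-C\exp\{-n^{1/3}/C\}.
\end{equation}
On $U$ we have $Z\le\exp\{\alpha^2T_n/2+\alpha n^{2/3}\}$. Hence
\begin{equation}\label{diag}
\E(Z^2\1_U)\le\exp\{2\alpha n+3\alpha n^{2/3}\}.
\end{equation}

{\em Step 4: two children.} We use the following form of van der Corput's lemma \cite[Proposition 2.1]{SW01}. If $P$ is a real polynomial of degree at most $d$, and one of its coefficients other than the constant term has modulus at least $\lambda$, then $|\int_Ie^{\ii P(t)}\,\dd t|\le C_d\lambda^{-1/d}$ for every interval $I\subset[0,1]$.

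In the polynomial $t\mapsto\Theta(z+te_1)$, the coefficient of $t^{d+1}$ is 1 and that of $t^d$ is $(d+1)z_1$. For $2\le l\le d$, the coefficient of $t^{l-1}$ is $z_l$ plus a polynomial in $z_1,z_{l+1},\dots,z_d$. So $z$ is a polynomial function of the coefficients of $t,\dots,t^d$, and this function is Lipschitz on bounded sets. For $j\ne k$, the points $(y^j,a^j)$ and $(y^k,a^k)$ lie in $[-1,1]^d$ at distance at least $r_n-w_n\ge r_n/2$. Hence $\theta_j-\theta_k$ has a coefficient, other than the constant term, of modulus at least $e^{\sqrt n}/C$. It follows that
$$
F(t):=\int_s^te^{\ii(\theta_j(u)-\theta_k(u))}\,\dd u\qquad\text{satisfies}\qquad|F|\le\varepsilon_n:=Ce^{-\sqrt n/d}.
$$

Put $f:=\gamma_j\gamma_k\,e^{\ii(\mu_j-\mu_k)}$. This semimartingale vanishes at $s$ and at $s'$, so
$$
\langle B_j,B_k\rangle(s')=\Re\int_s^{s'}f\,\dd F=-\Re\int_s^{s'}F\,\dd f .
$$
Let $\Q'$ be the probability measure whose density is the stochastic exponential of $\alpha(B_j+B_k)$ at time $s'$. Then
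$$
Z_jZ_k=\frac{\dd\Q'}{\dd\P}\,\exp\{\alpha^2\langle B_j,B_k\rangle(s')\}.
$$
Under $\Q'$ the Brownian motion $W$ acquires a drift of modulus at most $\alpha(\gamma_j+\gamma_k)$. By \eqref{xi} and the bounds on $\eta_n$, the $\Q'$-drift of $f$ is at most $Cn^9$ in modulus on $U_j\cap U_k$. The real and imaginary parts of its martingale part have quadratic variation at most $Cn^9$ everywhere. So on $U_j\cap U_k$ we have $\langle B_j,B_k\rangle(s')\le Cn^9\varepsilon_n+L$, where $L$ is the terminal value of a continuous $\Q'$-martingale which starts at 0 and has quadratic variation at most $Cn^9\varepsilon_n^2$. Consequently,
\begin{equation}\label{off}
\E\big(Z_jZ_k\1_{U_j\cap U_k}\big)\le\exp\{Cn^9\varepsilon_n\}.
\end{equation}

Now let $Y:=M^{-1}\sum_jZ_j\1_{U_j}$. By \eqref{first}, \eqref{diag}, \eqref{off} and the lower bound on $M$,
\begin{align*}
\E Y&\ge1-C\exp\{-n^{1/3}/C\},\\
\E Y^2&\le\exp\{Cn^9\varepsilon_n\}+\exp\{-2(d-\alpha)n+Cn^{2/3}\}.
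\end{align*}
Since $\alpha<d$, we get $\P\{Y>0\}\ge(\E Y)^2/\E Y^2\ge1-n^{-2}$ for all $n\ge n_0$, provided that $n_0$ is large enough. On $\{Y>0\}$ one of the events $U_j$ occurs, and so $v$ is occupied. This proves the claim and the theorem.
\end{proof}

\end{document}
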